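\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[letterpaper,centering]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1.} }{\hfill$\Box$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\allowdisplaybreaks[4]

\begin{document}

\title{Sharp Sobolev regularity in the obstacle problem\\ for a higher order fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Danielli, Haj Ali and Petrosyan proved that solutions of the obstacle problem for $(-\Delta)^s$ in $\R^n$, $1<s<2$, belong to $C^{1,1}_{\rm loc}\cap H^{1+s}_{\rm loc}$. We show that, for smooth data, the exponent $1+s$ can be increased for every $s\neq 3/2$. When $1<s\leq 3/2$, solutions belong to $H^{5/2}_{\rm loc}\cap W^{3,1}_{\rm loc}$, and both spaces are optimal in every dimension $n\geq2$. When $3/2<s<2$, they belong to $H^{1+s+\epsilon}_{\rm loc}$. If $s$ is close to $2$ they belong to $H^3_{\rm loc}$, which is optimal for $n\geq3$. The first result rests on a maximum principle for the Laplacian of $\sqrt{u-\psi}$, where $\psi$ is the obstacle. The other two rest on the approximation of the support of the contact measure by planes of codimension two.
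\end{abstract}

\noindent{\bf Mathematics Subject Classification:} 35B65, 35R35, 35R11, 31B15\\

\noindent{\bf Keywords:} Obstacle problem, Higher order fractional Laplacian, Optimal Sobolev regularity, Riesz potentials.

\tableofcontents

\section{Introduction}

The solution of an obstacle problem has limited smoothness, however regular the data are. For the Laplacian the limit on the Sobolev scale is classical. Brezis and Kinderlehrer \cite{BK} proved that $\Delta u$ is bounded and has locally bounded variation. Hence $u\in H^t_{\rm loc}$ for $t<5/2$, and the solution $(x_n)_+^2$ shows that this range is optimal. Their argument uses the order structure of second order equations, which operators of higher order do not have.

Here we study the same question for the problem
\begin{equation}\label{prb}
(-\Delta)^su\geq f,\quad u\geq\psi,\quad \big((-\Delta)^su-f\big)(u-\psi)=0\quad\text{in }\Omega,
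\end{equation}
where $1<s<2$ and $\Omega\subset\R^n$ is open. Our results are interior ones, so we use a notion of solution which does not refer to exterior data.

\begin{definition}\label{local}
A function $u$ with $\int_{\R^n}|u|(1+|x|)^{-n-2s}dx<\infty$ is a local solution of \eqref{prb} if it is continuous in $\Omega$, $u\geq\psi$ in $\Omega$, and the distribution $\mu:=(-\Delta)^su-f$ is a nonnegative Radon measure on $\Omega$ supported in $\{u=\psi\}$.
\end{definition}

The energy minimizers studied by Danielli, Haj Ali and Petrosyan are local solutions, see \cite[Sections 3 and 7]{DHP}.

For the biharmonic operator, Frehse \cite{F1,F2} proved $H^3_{\rm loc}$- and $C^{1,1}_{\rm loc}$-regularity, and Caffarelli and Friedman \cite{CF} developed an approach through potential theory. Schild \cite{Sc1,Sc2} treated thin obstacles for polyharmonic operators, which includes a local version of the case $s=3/2$. For the whole range $1<s<2$, the main result of \cite{DHP} is that
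\begin{equation}\label{known}
u\in C^{1,1}_{\rm loc}\cap H^{1+s}_{\rm loc}.
\end{equation}
The second inclusion says that $\mu$ has locally finite energy with respect to the kernel $|x|^{2s-2-n}$. The same exponent appears in the dimension bound of Balagu\'e, Carrillo, Laurent and Raoul \cite{BCLR} for minimizers of interaction energies. The Sobolev exponents in \cite{F1,Sc1,DHP} all exceed that of the energy space by exactly one, and we are not aware of a better one for \eqref{prb}. Our main result is the following.

\begin{theorem}\label{main}
Let $n\geq1$, $1<s<2$, $\psi\in C^4(\Omega)$ and $f\in C^2(\Omega)$, and let $u$ be a local solution of \eqref{prb}.
\begin{enumerate}[i)]
\item We have $\nabla\sqrt{u-\psi}\in BV_{\rm loc}(\Omega)$ and $u\in H^{5/2}_{\rm loc}(\Omega)\cap W^{3,1}_{\rm loc}(\Omega)$.
\item If $s>3/2$, then $u\in H^{1+s+\epsilon}_{\rm loc}(\Omega)$ for some $\epsilon=\epsilon(n,s)>0$.
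\item There is $s_n\in[7/4,2)$, depending only on $n$, such that $u\in H^3_{\rm loc}(\Omega)$ if $s>s_n$.
\end{enumerate}
\end{theorem}

No nondegeneracy condition is imposed on the obstacle, and nothing is assumed about the contact set. The next theorem shows that $i)$ is optimal for $s\leq3/2$ and $n\geq2$, and that $iii)$ is optimal for $n\geq3$.

\begin{theorem}\label{sharp}
In each of the following cases there is a local solution $u$ in $\R^n$, with $f=0$ and $\psi\in C^\infty(\R^n)$, which has the stated property.
\begin{enumerate}[i)]
\item For $n\geq2$ and $1<s\leq3/2$: $u\notin H^t_{\rm loc}$ for every $t>5/2$, and $u\notin W^{3,p}_{\rm loc}$ for every $p>1$.
\item For $n\geq3$ and $3/2<s<2$: $u\notin H^t_{\rm loc}$ for every $t>3$.
\item For $n\geq2$ and $3/2<s<2$: $u\notin H^{2s-1/2}_{\rm loc}$.
\end{enumerate}
\end{theorem}

Thus, for smooth data and $n\geq2$, the exponent $1+s$ in \eqref{known} is optimal if and only if $s=3/2$. The optimal exponent is $5/2$ throughout $(1,3/2]$, and for $n\geq3$ it is $3$ throughout $(s_n,2)$. It is attained in both ranges. We do not determine it for $3/2<s\leq s_n$. There, for $n\geq3$, we only show that it lies between $1+s+\epsilon$ and $\min\{2s-1/2,3\}$, and we expect the latter value to be the true one. The estimates of \cite{DHP} involve two derivatives of $\psi$, while we use four. Some additional smoothness is necessary, see Remark \ref{rough}.

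The proof of Theorem \ref{main} $i)$ starts from the fact that the fundamental solution of $(-\Delta)^s$ has strictly negative bi-Laplacian away from its pole. Consequently $v=u-\psi$ satisfies the \emph{local} inequality $\Delta^2v\leq C$ in $\{v>0\}$, and we show that this forces $\Delta\sqrt v\geq-C$. Pointwise inequalities of this kind are known for positive entire solutions of semilinear biharmonic equations, see Guo and Wei \cite{GW}, Fazly, Wei and Xu \cite{FWX}, and Ng\^o, Nguyen and Phan \cite{NNP}. The mechanism also resembles that of the Aronson--B\'enilan estimate \cite{AB}. In our setting the inequality has to hold up to a free boundary about which nothing is known. The proof of $ii)$ uses a count of scales as in the quantitative stratification of Cheeger and Naber \cite{CN}. The proof of $iii)$ uses the discrete Reifenberg theorem of Naber and Valtorta \cite{NV}, in the form given by Mi\'skiewicz \cite{M}.

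Section \ref{prelim} contains the representation of solutions by Riesz potentials. In Section \ref{root} we study $\sqrt{u-\psi}$. The three parts of Theorem \ref{main} are proved in Sections \ref{H52}, \ref{gain} and \ref{H3}, respectively, and the examples are constructed in Section \ref{examples}. We write $B_r(x)$ for open balls of $\R^n$, and $B_r=B_r(0)$.

\section{Local solutions and Riesz potentials}\label{prelim}

For $n\geq2$ we set
$$d:=n+2-2s\in(n-2,n),\qquad \phi(x):=\frac{|x|^{2-d}}{d-2},$$
with $\phi(x)=-\log|x|$ if $d=2$. Then $(-\Delta)^s\phi=c_{n,s}\delta_0$ with $c_{n,s}>0$. For $x\neq0$ and $e=x/|x|$,
\begin{equation}\label{kernel}
\begin{aligned}
\nabla\phi&=-x|x|^{-d},& D^2\phi&=-|x|^{-d}(I-d\,e\otimes e),\\
\Delta\phi&=-(2s-2)|x|^{-d},\quad& \Delta^2\phi&=-d(2s-2)(4-2s)|x|^{-d-2}.
\end{aligned}
\end{equation}
Solutions of $(-\Delta)^sw=0$ in an open set are smooth there, and $D^2\phi\in L^1_{\rm loc}$. Hence solutions of $(-\Delta)^sw=f$ with $f\in C^2$ are of class $C^4$.

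A local solution in $\Omega$, regarded as a function independent of one additional variable, is a local solution in $\Omega\times\R$. To see this, integrate the test functions in that variable. In proving Theorem \ref{main} we may therefore assume that $n\geq4$, and we do so until the end of Section \ref{H3}. After a translation and a dilation, it is enough to prove regularity near the origin when $\overline{B_4}\subset\Omega$. We may also assume $0\in\supp\mu$, since otherwise $u$ is $C^4$ near the origin. We write
$$v:=u-\psi,\qquad \nu:=c_{n,s}^{-1}\,\mu|_{\overline{B_2}},\qquad \Lambda:=\supp\nu.$$
The following lemma is essentially the $C^{1,1}$ estimate of \cite{DHP}. We prove it in the pointwise form that we need.

\begin{lemma}\label{rep}
After multiplying $u,\psi,f$ by a positive constant, we have
\begin{equation}\label{norm}
v=\phi*\nu+h\ \text{ in }\overline{B_1},\qquad \|h\|_{C^4(\overline{B_1})}\leq1,\qquad \sup_{x\in\R^n}\int|x-y|^{-d}d\nu(y)\leq1.
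\end{equation}
In particular $v\in C^{1,1}(\overline{B_1})$. The matrix
$$A(x):=D^2h(x)+\int D^2\phi(x-y)\,d\nu(y)$$
equals $D^2v(x)$ a.e., and every point of $B_1$ is a Lebesgue point of $A$. On $\Lambda\cap B_1$ we have $v=0$, $\nabla v=0$ and $A\geq0$.
\end{lemma}

\begin{pf}
Let $\nu'=c_{n,s}^{-1}\mu|_{\overline{B_3}}$. Then $v=\phi*\nu'+h'$ a.e.\ in $B_3$ with $h'\in C^4(B_3)$, so that
$$\Delta v=\Delta h'-(2s-2)\,|\cdot|^{-d}*\nu'.$$
The right-hand side is upper semicontinuous. If it were negative at some $x\in\Lambda$, the continuous function $v$ would be strictly superharmonic near its minimum point $x$, which is impossible. Hence $|\cdot|^{-d}*\nu$ is bounded on $\Lambda$. If $x\in\R^n$ and $x'$ is a nearest point of $\Lambda$, then $|x'-y|\leq2|x-y|$ for $y\in\Lambda$. So this potential is bounded on $\R^n$. This gives \eqref{norm} and, by \eqref{kernel}, the formula for $D^2v$.

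Since $d<n$, the mean of $|\cdot-y|^{-d}$ over $B_r(x)$ is at most $C|x-y|^{-d}$. By dominated convergence, every $x\in B_1$ is a Lebesgue point of $A$. If $x\in\Lambda\cap B_1$, then $v(x)=0$ and $\nabla v(x)=0$, so the nonnegative functions $z\mapsto r^{-2}v(x+rz)$ converge to $\frac12A(x)z\cdot z$ as $r\to0$. Thus $A(x)\geq0$.
\end{pf}

\section{\boldmath The square root of $u-\psi$}\label{root}

The next lemma does not involve the fractional Laplacian.

\begin{lemma}\label{AB}
Let $U\subset\R^n$ be open and let $0\leq w\in C^{1,1}_{\rm loc}(U)$. Assume that in $\{w>0\}$ the function $w$ is of class $C^4$ and $\Delta^2w\leq\kappa$, where $\kappa\geq0$. Then $q=\sqrt w$ is locally Lipschitz, and the distribution $\Delta q$ is locally bounded from below in $U$.
\end{lemma}

\begin{pf}
We may assume $\overline{B_2}\subset U$ and prove the lower bound in $B_{1/2}$. Since $w$ is nonnegative and $C^{1,1}$, we have $|\nabla w|^2\leq Cw$ in $B_1$. Hence $q$ is Lipschitz there. In the open set $O=B_1\cap\{w>0\}$ put
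$$Z:=\Delta q,\qquad L:=q\Delta+4\nabla q\cdot\nabla.$$
The identity $\frac12\Delta w=qZ+|\nabla q|^2$ gives $|Z|\leq C/q$. Taking its Laplacian, we find
$$\tfrac12\Delta^2w=LZ+Z^2+2|D^2q|^2.$$
Since $|D^2q|^2\geq Z^2/n$, it follows that
\begin{equation}\label{LZ}
LZ\leq\frac\kappa2-\Big(1+\frac2n\Big)Z^2.
\end{equation}
Let $\alpha=1+1/n$ and $\rho=1-|x|^2$. We have
\begin{equation}\label{barriers}
Lq^{-\alpha}=\alpha(\alpha-3)q^{-\alpha-1}|\nabla q|^2-\alpha q^{-\alpha}Z\leq-\alpha q^{-\alpha}Z,
\qquad |L\rho^{-2}|\leq C_1\rho^{-4}.
\end{equation}
Fix $M>\max\{2nC_1,\sqrt{n\kappa}\}$ and, for $\epsilon>0$, consider
$$F:=Z+\epsilon q^{-\alpha}+M\rho^{-2}.$$
Because $\alpha>1$ and $Z\geq-C/q$, the function $F$ tends to $+\infty$ at $\partial O$. Suppose that it has a negative minimum in $O$. At a minimum point, $N:=-Z$ exceeds both $\epsilon q^{-\alpha}$ and $M\rho^{-2}$. Then \eqref{LZ} and \eqref{barriers} give
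$$0\leq LF\leq\frac\kappa2-\Big(1+\frac2n\Big)N^2+\alpha N^2+\frac{C_1}{M}N^2\leq\frac\kappa2-\frac{N^2}{2n}.$$
This contradicts $N>M$. Hence $F\geq0$. Letting $\epsilon\to0$, we obtain $\Delta q\geq-2M$ in $O\cap B_{1/2}$.

The continuous function $q+M|x|^2/n$ thus satisfies the sub-mean value inequality on small spheres about each point of $O\cap B_{1/2}$. It also does so about each zero of $q$, since $q\geq0$. It is therefore subharmonic in $B_{1/2}$.
\end{pf}

From now on $q:=\sqrt v$. The strict sign of $\Delta^2\phi$ allows us to pass from the Laplacian of $q$ to its full Hessian.

\begin{corollary}\label{BV}
We have $\nabla q\in BV_{\rm loc}(B_1)\cap L^\infty_{\rm loc}(B_1)$.
\end{corollary}

\begin{pf}
For a symmetric matrix $a$, let $\Delta_a=\sum a_{ij}\partial_{ij}$. By \eqref{kernel}, continuity and homogeneity, $\Delta_a^2\phi<0$ in $\R^n\setminus\{0\}$ for all $a$ in a neighborhood of the identity. For these $a$, the representation \eqref{norm} gives $\Delta_a^2v\leq C$ in $B_1\setminus\Lambda$, and this set contains $B_1\cap\{v>0\}$. By Lemma \ref{AB} and a linear change of variables, $\Delta_aq$ is locally bounded from below, and so it is a Radon measure. These matrices $a$ span the space of symmetric matrices. Hence every $\partial_{ij}q$ is a Radon measure.
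\end{pf}

For $x\notin\Lambda$ we define
$$\delta(x):=\dist(x,\Lambda),\qquad G(x):=\int|x-y|^{-d-2}d\nu(y).$$

\begin{lemma}\label{Whitney}
We have $\displaystyle\int_{B_{1/4}\setminus\Lambda}\big(\delta G+|D^3v|\big)\,dx<\infty$.
\end{lemma}

\begin{pf}
Let $x\in B_{1/4}\setminus\Lambda$, $r=\delta(x)/2$ and $B=B_r(x)$. Since $0\in\Lambda$, both $B$ and the points of $\Lambda$ nearest to $x$ lie in $B_{1/2}$. Thus $q\leq Cr$ in $B$. Moreover $G$ is comparable to $G(x)$ in $B$, so by \eqref{kernel}
\begin{equation}\label{four}
-\Delta^2v\geq cG(x)-C,\qquad |D^4v|\leq C\big(G(x)+1\big)\qquad\text{in }B.
\end{equation}
Let $\ell$ be the affine function such that $q-\ell$ and $\nabla(q-\ell)$ have mean zero in $B$. Then $|\ell|\leq Cr$ in $B$, and two applications of the Poincar\'e inequality give
$$\int_B|v-\ell^2|\leq Cr\int_B|q-\ell|\leq Cr^3\,|D^2q|(B).$$
Take $0\leq\varphi\in C_0^\infty(B)$ with $\int\varphi=1$ and $|D^j\varphi|\leq Cr^{-n-j}$ for $j\leq4$. Since $\ell^2$ is a quadratic polynomial, \eqref{four} and integration by parts yield
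\begin{align*}
cG(x)-C&\leq-\int(v-\ell^2)\Delta^2\varphi\leq Cr^{-n-1}|D^2q|(B),\\
|D^3v(x)|&\leq\Big|\int(v-\ell^2)D^3\varphi\Big|+Cr\big(G(x)+1\big).
\end{align*}
Consequently
$$\delta(x)G(x)+|D^3v(x)|\leq C+C\delta(x)^{-n}|D^2q|\big(B_{\delta(x)/2}(x)\big).$$
If $|z-x|<\delta(x)/2$, then $\delta(x)$ is comparable to $\delta(z)$. By Fubini's theorem, the integral of the right-hand side is at most $C+C|D^2q|(B_{1/2})$, which is finite by Corollary \ref{BV}.
\end{pf}

\section{\boldmath $H^{5/2}$- and $W^{3,1}$-regularity}\label{H52}

Together with Corollary \ref{BV}, the two theorems of this section prove Theorem \ref{main} $i)$.

\begin{theorem}
We have $v\in H^{5/2}_{\rm loc}(B_{1/4})$.
\end{theorem}

\begin{pf}
Let $\zeta\in C_0^\infty(B_{1/4})$ and $w=\zeta v\in H^2(\R^n)$. We first check that
\begin{equation}\label{localized}
(-\Delta)^sw=c_{n,s}\zeta\nu+R,\qquad R\in H^{3-2s}(\R^n).
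\end{equation}
Take $\varphi\in C_0^\infty(B_1)$ equal to $1$ on $B_{1/2}$, so that $w=\zeta\varphi v$. The commutator $[(-\Delta)^s,\zeta]$ has order $2s-1$, and hence maps $\varphi v\in H^2$ into $H^{3-2s}$. Furthermore
$$\varphi v=\phi*\nu-(1-\varphi)(\phi*\nu)+\varphi h.$$
The fractional Laplacian of the second term is smooth in $B_{1/2}$, and that of the third belongs to $H^{4-2s}$. This proves \eqref{localized}.

For $\epsilon>0$ let
$$T_\epsilon w(y):=\int_{|z|>\epsilon}\frac{w(y+2z)-4w(y+z)+6w(y)-4w(y-z)+w(y-2z)}{|z|^{d+3}}\,dz.$$
This is a continuous function in $H^2(\R^n)$. Since $d+3=n+(5-2s)$ and $0<5-2s<4$, the symbol of $T_\epsilon$ satisfies
$$0\leq m_\epsilon(\xi)=\int_{|z|>\epsilon}\frac{(2-2\cos(z\cdot\xi))^2}{|z|^{d+3}}\,dz\ \nearrow\ c|\xi|^{5-2s}\quad\text{as }\epsilon\to0.$$
In particular $\|T_\epsilon w\|_{H^{2s-3}}\leq C\|w\|_{H^2}$.

Let $y\in\Lambda$. Then $w(y)=0$, and $|w(x)|\leq C\delta(x)^2\leq C\delta(x)|x-y|$. Therefore
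$$|T_\epsilon w(y)|\leq C\int\frac{|w(x)|}{|x-y|^{d+3}}\,dx\leq C\int_{B_{1/4}\setminus\Lambda}\frac{\delta(x)}{|x-y|^{d+2}}\,dx.$$
We test \eqref{localized} with $T_\epsilon w$, which is justified by mollification, and obtain
$$\int|\xi|^{2s}m_\epsilon(\xi)|\hat w(\xi)|^2d\xi\leq C\int_{B_{1/4}\setminus\Lambda}\delta G\,dx+C\|R\|_{H^{3-2s}}\|w\|_{H^2}.$$
By Lemma \ref{Whitney} and monotone convergence, $\int|\xi|^5|\hat w|^2d\xi<\infty$.
\end{pf}

\begin{theorem}
We have $v\in W^{3,1}(B_{1/4})$.
\end{theorem}

\begin{pf}
We work in $B_{1/4}$, where $p:=\nabla q\in BV\cap L^\infty$. Differentiating $\nabla v=2qp$ gives
$$\tfrac12D^2v=p\otimes p+F,$$
where $F=qD^2q$ in $\{q>0\}$ and $F=0$ in $\{q=0\}$. In $\{q>0\}$ the function $F$ is $C^1$, and $|\nabla F|\leq C(|D^3v|+|D^2q|)$ is integrable by Corollary \ref{BV} and Lemma \ref{Whitney}. Let $\vartheta\in C^\infty(\R)$ vanish on $(-\infty,1]$ and equal $1$ on $[2,\infty)$. Then
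$$\int|F|\,\big|\nabla\big(\vartheta(q/\epsilon)\big)\big|\leq C\int_{\{0<q<2\epsilon\}}|D^2q|\to0\quad\text{as }\epsilon\to0.$$
Hence $\vartheta(q/\epsilon)F$ converges in $W^{1,1}$, and $F\in W^{1,1}$. It follows that $D^2v\in BV$, and that the singular part of $D^3v$ is twice that of $D(p\otimes p)$.

There is no jump part, because $D^2v$ has an approximate limit at every point by Lemma \ref{rep}. By the chain rule in $BV$ \cite[Theorem 3.96]{AFP}, the Cantor part is given by
$$D^c(p_ip_j)=\tilde p_i\,D^cp_j+\tilde p_j\,D^cp_i,$$
where the approximate limit $\tilde p$ exists $|D^cp|$-a.e. The measure $D^cp$ is concentrated on $\{q=0\}$. If $q(x)=0$ and $\tilde p(x)$ exists, the nonnegative functions $z\mapsto r^{-1}q(x+rz)$ converge to $\tilde p(x)\cdot z$, which forces $\tilde p(x)=0$. So the Cantor part vanishes as well.
\end{pf}

\section{\boldmath $H^{1+s+\epsilon}$-regularity for $3/2<s<2$}\label{gain}

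In this section $s>3/2$, and we put
$$k:=n-2,\qquad \eta:=d-k=4-2s\in(0,1).$$
The constants in Lemma \ref{flat} and in the inequalities preceding it depend only on $n$, on a positive lower bound for $2s-3$, and on the parameter $L$ when it is indicated.

Let $\chi(x)=\min\{1,(2-8|x|)_+\}$, $\sigma=\chi\nu$ and $E=\supp\sigma\subset\Lambda\cap\overline{B_{1/4}}$. Then $v-\phi*\sigma$ is $C^4$ near the origin. For $j\geq0$ and $r_j=4^{-j}$ we define the functions
\begin{gather*}
\theta_j(x):=r_j^{-d}\sigma(B_{r_j}(x)),\qquad g_j:=r_j+\sum_{i=0}^j4^{i-j}\theta_i,\\
b_j:=g_j+\sum_{i>j}4^{j-i}\theta_i,\qquad S_j:=\sum_{i\geq j}b_i.
\end{gather*}
From \eqref{norm} and summation of geometric series we get
\begin{gather}
\sigma(\overline{B_r(x)})\leq r^d,\qquad \sum_{i\geq j}\theta_i(x)\leq2\int_{B_{r_j}(x)}|x-y|^{-d}d\sigma(y)\leq2,\label{e1}\\
\tfrac14b_j\leq b_{j+1}\leq4b_j,\qquad S_j\leq5S_{j+1},\qquad S_j\leq C\Big(g_j+\sum_{i\geq j}\theta_i\Big)\leq C,\label{e2}\\
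g_j(x)+r_j^{-d}\sigma(B_{Lr_j}(x))\leq C(L)\,g_j(z)\quad\text{if }|x-z|\leq Lr_j.\label{e3}
\end{gather}
For \eqref{e3}, replace each ball about $x$ by a ball about $z$ which is a fixed number of scales larger. The first few scales are absorbed by the term $r_j$ in $g_j$. The same inequalities hold for the functions $\theta_j^\nu,g_j^\nu,b_j^\nu,S_j^\nu$ defined with $\nu$ in place of $\sigma$.

The following lemma says that $E$ is close to a plane of codimension two wherever $b_j$ is small compared with $S_j$.

\begin{lemma}\label{flat}
Let $\emptyset\neq F\subset E$ and $\diam F\leq Lr_j$. There is a $k$-dimensional linear subspace $V$ such that
\begin{equation}\label{flatineq}
\dist(z-z',V)\leq C(L)\,r_j\,\frac{b_j(z)+b_j(z')}{\sup_FS_j}\quad\text{for all }z,z'\in F.
\end{equation}
\end{lemma}

\begin{pf}
By \eqref{e2} and $\diam E\leq r_0$, we may decrease $j$ by a bounded amount and assume $L=1$. We first prove \eqref{flatineq} with $b_j^\nu$ and $S_j^\nu$. Write $r=r_j$, choose $x\in F$ with $S_j^\nu(x)\geq\frac12\sup_FS_j^\nu$, and let
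$$\Theta=\int_{B_{2r}(x)}|x-y|^{-d}d\nu(y),\qquad v_1=\phi*\big(\nu|_{B_{2r}(x)}\big),\qquad v_2=v-v_1.$$
With $e=(x-y)/|x-y|$, we have
$$P:=D^2v_2(x)=A(x)+\int_{B_{2r}(x)}\frac{I-d\,e\otimes e}{|x-y|^d}\,d\nu(y).$$
Since $A(x)\geq0$, the trace of $P$ on any hyperplane is at least $(n-1-d)\Theta=(2s-3)\Theta$. Apply this to the hyperplane orthogonal to an eigenvector for the largest eigenvalue. We find that the two largest eigenvalues of $P$ are at least $(2s-3)\Theta/(n-1)$. If $V$ is spanned by the other $k$ eigenvectors, then
\begin{equation}\label{twoeig}
\Theta\dist(\xi,V)\leq C|P\xi|\quad\text{for all }\xi\in\R^n.
\end{equation}

On the convex hull of $F$, a decomposition into annuli gives
$$|D^3v_2|\leq C+C\int_{|x-y|\geq2r}|x-y|^{-d-1}d\nu(y)\leq Cr^{-1}g_j^\nu(x).$$
Similarly, for $z\in F$,
$$|\nabla v_1(z)|\leq\int_{B_{3r}(z)}|z-y|^{1-d}d\nu(y)\leq Cr\,b_j^\nu(z).$$
Also $g_j^\nu(x)\leq Cb_j^\nu(z)$ by \eqref{e3}. Since $\nabla v_2=-\nabla v_1$ on $F$, Taylor's formula yields
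$$|P(z-z')|\leq Cr\big(b_j^\nu(z)+b_j^\nu(z')\big).$$
By \eqref{e1} and \eqref{e2}, $S_j^\nu(x)\leq C(\Theta+g_j^\nu(x))$. Combining this with \eqref{twoeig}, we obtain
$$S_j^\nu(x)\dist(z-z',V)\leq C|P(z-z')|+Cr\,g_j^\nu(x)\leq Cr\big(b_j^\nu(z)+b_j^\nu(z')\big),$$
as claimed.

It remains to pass from $\nu$ to $\sigma$. We have $|\theta_i-\chi\theta_i^\nu|\leq8r_i\theta_i^\nu$, $4^{-|i-j|}r_i\leq r_j$ and $\sum_i\theta_i^\nu\leq2$. Hence $|b_j-\chi b_j^\nu|+|S_j-\chi S_j^\nu|\leq Cr_j$. On $F$ we may replace $\chi$ by the constant $\chi(x)$ in this inequality. As $b_j\geq r_j$, it follows that for $z\in F$
$$\frac{b_j(z)}{\sup_FS_j}\geq c\,\frac{\chi(x)b_j^\nu(z)+r_j}{\chi(x)\sup_FS_j^\nu+r_j}\geq c\,\frac{b_j^\nu(z)}{\sup_FS_j^\nu}.$$
The last step uses $b_j^\nu\leq S_j^\nu$.
\end{pf}

\begin{lemma}\label{criterion}
If $0<\gamma\leq\eta$ and $\sum_jr_j^{-\gamma}\int b_j\,d\sigma<\infty$, then $v\in H^{1+s+\gamma/2}$ near the origin.
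\end{lemma}

\begin{pf}
We have $0<d+\gamma<n$ and $\theta_j\leq b_j$, and $\sigma$ has no atoms. The Fourier expression of the Riesz energy gives
$$c\int|\xi|^{2-2s+\gamma}|\hat\sigma(\xi)|^2d\xi=\iint\frac{d\sigma(x)\,d\sigma(y)}{|x-y|^{d+\gamma}}\leq C\sum_jr_j^{-\gamma}\int\theta_j\,d\sigma<\infty.$$
Thus $\sigma\in H^{1-s+\gamma/2}$, and $\phi*\sigma\in H^{1+s+\gamma/2}_{\rm loc}$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main} $ii)$]
Let $\rho=4^{-m}$, where the integer $m\geq1$ will be chosen below. Any set $F\subset E$ of diameter at most $\rho^i$ is a union of at most $C_1\rho^{-n}$ sets of diameter at most $\rho^{i+1}$. If $b_{mi}\leq\rho S_{mi}$ on $F$, then by Lemma \ref{flat} the set $F$ lies within distance $C\rho^{i+1}$ of an affine $k$-plane, and $C_1\rho^{-k}$ such sets suffice. Here $C_1$ does not depend on $m$.

For $J\geq1$ and $x\in E$ let
$$I(x):=\{0\leq i<J:\ b_{mi}(x)>\rho S_{mi}(x)\}.$$
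Fix a set of indices $I$ with at most $\eta J/4$ elements. By $J$ successive subdivisions, $\{x\in E: I(x)=I\}$ is covered by at most $C_1^J\rho^{-kJ-\eta J/2}$ sets of diameter at most $\rho^J$. By \eqref{e1}, each has measure at most $\rho^{(k+\eta)J}$. There are at most $2^J$ choices of $I$, and so
$$\sigma\big(\{x\in E:\#I(x)\leq\eta J/4\}\big)\leq\big(2C_1\rho^{\eta/2}\big)^J\leq2^{-J},$$
provided that $m=m(n,s)$ is large enough.

At the other points of $E$, the relation $S_{j+1}=S_j-b_j$ gives $S_{mJ}\leq C(1-\rho)^{\eta J/4}$. Since $S_j$ is bounded and decreasing in $j$, we conclude that $\int S_j\,d\sigma\leq Cr_j^{2\gamma}$ for some $\gamma=\gamma(n,s)\in(0,\eta]$. As $b_j\leq S_j$, Lemma \ref{criterion} applies.
\end{pf}

\section{\boldmath $H^3$-regularity for $s$ close to $2$}\label{H3}

We keep the notation of Section \ref{gain} and assume $s\geq7/4$, that is, $\eta\leq1/2$. In this section \emph{no constant depends on $s$}. Fix $J\geq1$ and set
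$$X:=\sum_{j=0}^Jr_j^{-\eta}\int b_j\,d\sigma,\qquad Y:=\sum_{j=0}^Jr_j^{-\eta}\int S_j\,d\sigma.$$
Since $b_j=S_j-S_{j+1}$, summation by parts gives
\begin{equation}\label{Abel}
X\leq\int S_0\,d\sigma+(1-4^{-\eta})Y\leq C+2\eta Y.
\end{equation}
We will prove that
\begin{equation}\label{Hardy}
Y\leq C(n)(1+X).
\end{equation}
If $\eta$ is small in terms of $n$, these two inequalities bound $X$ independently of $J$. Lemma \ref{criterion} with $\gamma=\eta$ then proves Theorem \ref{main} $iii)$, because $1+s+\eta/2=3$.

\subsection{A packing estimate}

We use two known results. For a measure $\omega$, let
$$\beta_\omega(y,t)^2:=\inf_\Pi\ t^{-k-2}\int_{B_t(y)}\dist(z,\Pi)^2d\omega(z),$$
where the infimum is taken over affine $k$-planes.

\begin{theorem}\textup{\cite[Theorem 1.1]{M}}\label{Reif}
Let $\{B_{\rho_i}(z_i)\}$ be disjoint balls in $B_2$, and let $\omega=\sum_i\rho_i^k\delta_{z_i}$. Suppose that
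$$\int_{B_r(x)}\int_0^r\beta_\omega(y,t)^2\,\frac{dt}t\,d\omega(y)\leq Mr^k\quad\text{for every }B_r(x)\subset B_2.$$
Then $\omega(B_1)\leq C(n)\max\{1,M^{1/2}\}$.
\end{theorem}

The second result is the existence of nested cubes adapted to $E$, see \cite[Theorem 2.1]{KRS}. There are finite Borel partitions $\mathcal D_j$ of $E$, each refining the previous one, and points $z_Q\in Q$ such that
\begin{equation}\label{cubes}
E\cap B_{r_j/6}(z_Q)\subset Q\subset B_{3r_j/2}(z_Q)\quad\text{for }Q\in\mathcal D_j.
\end{equation}
We only use the generations $0\leq j\leq J$, and we regard cubes of different generations as different. For $Q\in\mathcal D_j$ we write $r_Q=r_j$.

Let $K\geq2$ and $0<\epsilon<1$ be parameters. For $Q\in\mathcal D_j$, let $\lambda_Q$ be the integer power of $K$ determined by
$$\lambda_Q/K<\sup_QS_j\leq\lambda_Q.$$
This number does not increase when we pass from a cube to a child. We call $Q$ \emph{good} if $\sup_Qb_j\leq\epsilon\lambda_Q$, and \emph{bad} otherwise. A good cube is a \emph{top} unless it has a good parent with the same value of $\lambda$. The \emph{tree} $\mathcal T(R)$ of a top $R$ consists of $R$ and of those descendants $Q$ for which all cubes from $R$ to $Q$, inclusive, are good and have the same value of $\lambda$. The trees partition the family of good cubes.

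\begin{lemma}\label{packing}
There are $\epsilon_0,C_0>0$, depending only on $n$, such that the following holds if $\epsilon K^2\leq\epsilon_0$. Let $\mathcal A$ be a family of pairwise disjoint cubes, each of which belongs to $\mathcal T(R)$ or has its parent in $\mathcal T(R)$. Then
$$\sum_{Q\in\mathcal A}r_Q^k\leq C_0\,r_R^k.$$
\end{lemma}

\begin{pf}
In this proof, constants do not depend on $K$ or $\epsilon$. Let $R\in\mathcal D_m$ and $\lambda=\lambda_R$. We may assume that $\mathcal A$ has at least two elements. By \eqref{cubes}, distinct $Q,Q'\in\mathcal A$ satisfy $|z_Q-z_{Q'}|\geq\max\{r_Q,r_{Q'}\}/6$, so the balls $B_{r_Q/12}(z_Q)$ are disjoint. Put
$$\omega=\sum_{Q\in\mathcal A}(r_Q/12)^k\delta_{z_Q},\qquad \Gamma=\sup\, t^{-k}\omega(B_t(x)),$$
where the supremum is taken over the balls which contain at least two atoms of $\omega$. Then $\Gamma<\infty$. Each atom $z_Q$ in such a ball satisfies $r_Q\leq12t$. All atoms lie in $B_{2r_m}(z_R)$, so only radii $t\leq2r_m$ matter for $\Gamma$, and it suffices to prove $\Gamma\leq C$.

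For $0<t\leq r_m$ define $j=j(t)$ by $r_{j+1}<t\leq r_j$. For $r_m<t\leq4r_m$ let $j(t)=m$. Let $y$ be an atom. If $B_t(y)$ contains no other atom, then $\beta_\omega(y,t)=0$. Otherwise, the bound $r_Q\leq12t$ shows that each atom $z\in B_t(y)$ lies in a cube of $\mathcal T(R)$ whose generation is between $j-2$ and $j$. By \eqref{e2}, on that cube $b_j\leq16\epsilon\lambda$ and $\sup S_j\geq\lambda/(25K)$. Apply Lemma \ref{flat} to the union of these cubes, with $z'=y$. We get
$$\beta_\omega(y,t)^2\leq\frac{C\epsilon K^2}{\lambda}\,t^{-k}\int_{B_t(y)}\big(b_j(z)+b_j(y)\big)\,d\omega(z).$$
Here both $B_t(y)$ and $B_{2t}(z)$ contain at least two atoms. For $t\leq r\leq4r_m$, Fubini's theorem therefore gives
$$\int_{B_r(x)}\beta_\omega(y,t)^2d\omega(y)\leq\frac{C\epsilon K^2\Gamma}{\lambda}\int_{B_{2r}(x)}b_{j(t)}\,d\omega.$$
On $R$ we have $\int_0^rb_{j(t)}\,dt/t\leq CS_m\leq C\lambda$. Moreover, the left-hand side vanishes unless $B_{2r}(x)$ contains at least two atoms. Thus
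$$\int_{B_r(x)}\int_0^r\beta_\omega(y,t)^2\,\frac{dt}t\,d\omega(y)\leq C\epsilon K^2\Gamma^2r^k\quad\text{for all }x\text{ and }r\leq4r_m.$$

Now let $B_t(x)$ contain at least two atoms, with $t\leq2r_m$. The balls $B_{r_Q/12}(z_Q)$ centered in $B_t(x)$ lie in $B_{2t}(x)$. After rescaling, Theorem \ref{Reif} applies to the restriction of $\omega$ to $B_t(x)$. Taking the supremum over these balls, we find
$$\Gamma\leq C\max\big\{1,(\epsilon K^2)^{1/2}\,\Gamma\big\}.$$
Hence $\Gamma\leq C$ if $\epsilon K^2$ is small.
\end{pf}

\subsection{Proof of \eqref{Hardy}}

Fix $K\geq2$ with $K^2\geq2C_0$. By Lemma \ref{flat}, a good cube $Q$ lies within distance $C\epsilon Kr_Q$ of a $k$-plane through $z_Q$. Fix $\epsilon$ so small that this distance is at most $r_Q/100$ and $\epsilon K^2\leq\epsilon_0$. Both $K$ and $\epsilon$ now depend only on $n$.

\begin{lemma}\label{badgood}
\begin{enumerate}[i)]
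\item If $Q\in\mathcal D_j$ is bad, then $\lambda_Q\leq C\inf_Qg_j$.
\item We have $\displaystyle\sum_{j=0}^J\ \sum_{Q\in\mathcal D_j\text{ good}}g_j(z_Q)^2\,r_j^k\leq C(1+X)$.
\end{enumerate}
\end{lemma}

\begin{pf}
For $i)$, choose $z\in Q$ with $b_j(z)>\epsilon\lambda_Q$. For $i>j$ we have both $\theta_i(z)\leq S_j(z)\leq\lambda_Q$ and $\theta_i(z)\leq4^{n(i-j)}\theta_j(z)$. Use the first bound when $i-j$ is large in terms of $\epsilon$, and the second otherwise. This gives $b_j(z)\leq Cg_j(z)+\epsilon\lambda_Q/2$, and $i)$ follows from \eqref{e3}.

For $ii)$, let $Q\in\mathcal D_j$ be good, and let $e$ be a unit normal to its approximating plane. Let $B_Q$ be the ball of radius $r_j/100$ centered at $z_Q+r_je/12$. By \eqref{cubes} and the choice of $\epsilon$,
$$r_j/20\leq\dist(x,E)\leq|x-z_Q|\leq r_j/6\quad\text{for }x\in B_Q.$$
Hence the balls $B_Q$, taken over all good cubes of all generations, have bounded overlap. Let $U=\sum_{i=0}^Jr_i^{-1}\theta_i$. By \eqref{e3}, $g_j(z_Q)\leq Cr_j(1+U)$ on $B_Q$. Since $k+2=n$, the sum in $ii)$ is at most $C\int_{B_1}(1+U)^2dx$.

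For $i\leq j$, Fubini's theorem and \eqref{e3} give
$$\int_{\R^n}\frac{\theta_i\theta_j}{r_ir_j}\,dx\leq Cr_i^{-d-1}r_j^{n-d-1}\int\sigma(B_{2r_i}(y))\,d\sigma(y)\leq Cr_i^{-1}r_j^{1-\eta}\int b_i\,d\sigma.$$
Summing first over $j\geq i$, with $1-\eta\geq1/2$, and then over $i\leq J$, we obtain $\int U^2dx\leq CX$.
\end{pf}

\begin{lemma}\label{tops}
We have $N:=\sum_{R\text{ top}}\lambda_R^2\,r_R^k\leq C(1+X)$.
\end{lemma}

\begin{pf}
Let $R\in\mathcal D_j$ be a top. If $j=0$, then $\lambda_R\leq C\leq Cg_0(z_R)$. If $R$ has a bad parent, Lemma \ref{badgood} $i)$ gives $\lambda_R\leq Cg_{j-1}(z_R)\leq Cg_j(z_R)$. By Lemma \ref{badgood} $ii)$, these two kinds of tops contribute at most $C(1+X)$ to $N$.

Every other top $R$ has its parent in some tree $\mathcal T(R')$, and then $\lambda_R\leq\lambda_{R'}/K$. For a fixed $R'$ these tops are pairwise disjoint. By Lemma \ref{packing}, they contribute at most $C_0K^{-2}\lambda_{R'}^2r_{R'}^k$. Thus $N\leq C(1+X)+N/2$. Since $N$ is a finite sum, the lemma follows.
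\end{pf}

We can now conclude. Put $\theta(Q)=r_Q^{-d}\sigma(Q)$. Then
$$Y\leq\sum_Q\lambda_Q\,r_Q^{-\eta}\sigma(Q)=\sum_Q\lambda_Q\,\theta(Q)\,r_Q^k.$$
By Lemma \ref{badgood} $i)$ and $g_j\leq b_j$, the bad cubes contribute at most $CX$.

Let $R\in\mathcal D_m$ be a top. For $Q\in\mathcal T(R)$, let $\Sigma(Q)$ be the sum of $\theta(Q')$ over all cubes $Q'$ from $R$ to $Q$, inclusive. By \eqref{e3}, $\theta(Q')\leq Cb_i(z_Q)$ if $Q'\in\mathcal D_i$. Hence $\Sigma(Q)\leq CS_m(z_Q)\leq C\lambda_R$. The intervals
$$I_Q=\big(\Sigma(Q)-\theta(Q),\,\Sigma(Q)\big]\subset(0,C\lambda_R]$$
associated with a cube and with one of its strict descendants are disjoint. So, for each $t$, the cubes $Q\in\mathcal T(R)$ with $t\in I_Q$ are pairwise disjoint. Lemma \ref{packing} gives
$$\sum_{Q\in\mathcal T(R)}\theta(Q)\,r_Q^k=\int_0^{C\lambda_R}\sum_{Q:\ t\in I_Q}r_Q^k\ dt\leq C\lambda_R\,r_R^k.$$
The good cubes therefore contribute at most $CN$. By Lemma \ref{tops}, this proves \eqref{Hardy}, and with it Theorem \ref{main} $iii)$.

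\section{Optimality of the exponents}\label{examples}

In this section $n\geq2$. The examples for Theorem \ref{sharp} $i)$ and $ii)$ are made of thin ellipsoids which accumulate at a point. For the Laplacian, accumulating components of the contact set appear in Schaeffer's examples \cite{Sch}. The measures on ellipsoids used below are familiar from Riesz energies with quadratic confinement, see for instance \cite{FMMRSV}. We derive the formula that we need.

\begin{lemma}\label{ellipsoid}
For $a_1,\dots,a_n>0$ and $\lambda\geq0$, set
$$p_\lambda(x)=\sum_i\frac{x_i^2}{a_i^2+\lambda},\qquad w(\lambda)=\lambda^{s-1}\prod_i(a_i^2+\lambda)^{-1/2}.$$
Let $\nu_a$ be the probability measure on $\{p_0<1\}$ with density proportional to $(1-p_0)^{1-s}$. There are $c=c(n,s)>0$ and $\kappa_a\in\R$ such that
\begin{equation}\label{ell}
\phi*\nu_a=\kappa_a-\sum_i\alpha_ix_i^2+W,
\end{equation}
where
$$\alpha_i=c\int_0^\infty\frac{w(\lambda)}{a_i^2+\lambda}\,d\lambda,\qquad W(x)=c\int_0^\infty(p_\lambda(x)-1)_+\,w(\lambda)\,d\lambda.$$
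In particular $W\geq0$, and $W=0$ on $\supp\nu_a$. Moreover $|\partial_i(\phi*\nu_a)|\leq2\alpha_i|x_i|$.
\end{lemma}

\begin{pf}
Below, $c$ denotes positive constants depending on $n$ and $s$. Let $\mathcal G_t$ be the heat kernel. Since $d>0$, we have $\nabla\phi=c\int_0^\infty t^{s-1}\nabla\mathcal G_t\,dt$. For $\tau>0$ and $\lambda=4\tau t$,
$$\mathcal G_t*e^{-\tau p_0}=e^{-\tau p_\lambda}\prod_l\frac{a_l}{(a_l^2+\lambda)^{1/2}}.$$
Therefore
$$\frac{1}{a_1\cdots a_n}\,\partial_i\phi*\big(\tau^{s-2}e^{-\tau p_0}\big)(x)=-c\,x_i\int_0^\infty\tau^{-1}e^{-\tau p_\lambda(x)}\frac{w(\lambda)}{a_i^2+\lambda}\,d\lambda.$$
The functions $\tau^{s-2}e^{-\tau p}$ and $\tau^{-1}e^{-\tau p}$ are the Laplace transforms in $t$ of $c(t-p)^{1-s}1_{\{t>p\}}$ and $1_{\{t>p\}}$, respectively. By uniqueness of the Laplace transform, for a.e.\ $(x,t)$,
$$\frac{1}{a_1\cdots a_n}\,\partial_i\phi*\big((t-p_0)^{1-s}1_{\{p_0<t\}}\big)(x)=-c\,x_i\int_{\{\lambda:\,p_\lambda(x)<t\}}\frac{w(\lambda)}{a_i^2+\lambda}\,d\lambda.$$
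Both sides have degree one under $(x,t)\mapsto(rx,r^2t)$, so the identity holds for $t=1$ and a.e.\ $x$. For $t=1$, the left-hand side is $\partial_i(\phi*\nu_a)$ times a positive constant independent of $a$. With the appropriate value of $c$ in the statement, this says that the two sides of \eqref{ell} have the same gradient. It also gives the gradient bound.
\end{pf}

\begin{pf}[Proof of Theorem \ref{sharp} $i)$ and $ii)$]
Let $m=1$ in case $i)$ and $m=2$ in case $ii)$. Then $2s-2\leq m<n$. Write $x=(x',x'')\in\R^{n-m}\times\R^m$.

\emph{Step 1: one thin ellipsoid.} Fix $\ell>0$. Apply Lemma \ref{ellipsoid} with semi-axes $\ell$ in the $x'$ directions and $\tau$ in the $x''$ directions, and let $\tau\to0$. Denote the corresponding two values of $\alpha_i$ by $\alpha'$ and $\alpha''$. Since $s-1-m/2>-1$, the number $\alpha'$ remains bounded. The number $\alpha''$ is comparable to $\tau^{2s-2-m}$ if $m>2s-2$, and to $\log(1/\tau)$ if $m=2s-2$. In both cases $\alpha''\to\infty$. Evaluating \eqref{ell} at $2\ell e_1$, where $0\leq W\leq4\ell^2\alpha'$, we see that $\kappa_a$ remains bounded.

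Put $\nu^\tau=\nu_a/\alpha''$ and $U^\tau=\phi*\nu^\tau$. Then
\begin{equation}\label{block}
U^\tau=P^\tau(x')-|x''|^2+W^\tau,\qquad W^\tau\geq0,\qquad W^\tau=0\text{ on }\supp\nu^\tau,
\end{equation}
where $P^\tau$ is a quadratic polynomial whose coefficients tend to zero. The mass of $\nu^\tau$ tends to zero. Hence $U^\tau\to0$ in $L^1_{\rm loc}(\R^n)$ and in $C^\infty_{\rm loc}(\R^n\setminus\overline{B_\ell})$. Since $|\nabla U^\tau|\leq2|x|$, we also have $U^\tau\to0$ locally uniformly in $\R^n$.

If $|\xi'|\leq1/(2\ell)$ and $|\xi''|\leq1/(2\tau)$, then $|x\cdot\xi|\leq1$ on $\supp\nu^\tau$, and so $|\widehat{\nu^\tau}(\xi)|\geq c/\alpha''$. Integrating over the part of this region where $|\xi''|\geq1/(4\tau)$, we find that for every $t>2+m/2$
\begin{equation}\label{blowup}
\|\nu^\tau\|^2_{H^{t-2s}}\geq\frac{c\,\tau^{-m-2(t-2s)}}{(\alpha'')^2}\geq\frac{c\,\tau^{4+m-2t}}{\log^2(1/\tau)}\to\infty.
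\end{equation}
The norm on the left is allowed to be infinite.

\emph{Step 2: superposition.} For $j\geq1$ let $y_j=2^{-j}e_1$, $\ell_j=2^{-j}/10$ and $t_j=2+m/2+1/j$. Choose $\chi_j\in C_0^\infty(B_{3\ell_j}(y_j))$ with $0\leq\chi_j\leq1$ and $\chi_j=1$ on $B_{2\ell_j}(y_j)$. These functions have disjoint supports. Let $M_j$ be the norm of multiplication by $\chi_j$ on $H^{t_j-2s}$.

Let $\nu_j,U_j,P_j,W_j$ be the objects of Step 1 with $\ell=\ell_j$ and $\tau=\tau_j<\ell_j$, translated by $y_j$. We choose $\tau_j$ so small that
$$\nu_j(\R^n)+\|U_j\|_{C(\overline{B_j})}+\|\chi_jP_j+(1-\chi_j)U_j\|_{C^j(\overline{B_j})}\leq2^{-j}$$
and, by \eqref{blowup}, $\|\nu_j\|_{H^{t_j-2s}}\geq jM_j$. Define
$$\nu=\sum_j\nu_j,\qquad u=\sum_jU_j=\phi*\nu,\qquad \psi=-|x''|^2+\sum_j\big(\chi_jP_j+(1-\chi_j)U_j\big).$$
Then $u$ is continuous, $\psi\in C^\infty(\R^n)$ and $(-\Delta)^su=c_{n,s}\nu\geq0$. By \eqref{block},
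$$u-\psi=\Big(1-\sum_j\chi_j\Big)|x''|^2+\sum_j\chi_jW_j.$$
This function is nonnegative. It vanishes on each $\supp\nu_j$, and by continuity on $\supp\nu$. Thus $u$ is a local solution.

Suppose that $u\in H^t_{\rm loc}$ for some $t>2+m/2$. Then the compactly supported measure $\nu$ belongs to $H^{t-2s}$. For all large $j$ we would have
$$jM_j\leq\|\chi_j\nu\|_{H^{t_j-2s}}\leq M_j\|\nu\|_{H^{t-2s}},$$
which is a contradiction.

Finally, let $m=1$ and suppose that $u\in W^{3,p}_{\rm loc}$ with $1<p\leq2$. Since $D^2u$ is locally bounded by Section \ref{prelim}, on every ball $B$ we have
$$\int_B|D^2u(x+z)-D^2u(x)|^2dx\leq C|z|^p\quad\text{for }|z|\leq1.$$
Hence $u\in H^t_{\rm loc}$ for all $t<2+p/2$, contrary to what we have just proved.
\end{pf}

\begin{pf}[Proof of Theorem \ref{sharp} $iii)$]
Let $\nu$ be a measure on the hyperplane $\{x_n=0\}$ with a nonnegative, nonzero density in $C_0^\infty(\R^{n-1})$, and let $u=\phi*\nu$. Since $d<n-1$, the Hessian of $u$ is bounded. The function $u$ is even in $x_n$, and $u(x',0)$ is smooth. So $u$ is a local solution for the smooth obstacle $\psi=u(x',0)-Cx_n^2$ if $C$ is large. As $\hat\nu$ does not depend on $\xi_n$, we have $\nu\notin H^{-1/2}$. Therefore $u\notin H^{2s-1/2}_{\rm loc}$.
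\end{pf}

\begin{remark}
The examples also give minimizers for the problem with boundary values of \cite{DHP}. Let $\Omega$ be a ball containing $\supp\nu$, and let $0\leq\zeta\in C_0^\infty(\Omega)$ equal $1$ near $\supp\nu$. Then $\zeta u\in H^2(\R^n)$ solves \eqref{prb} with zero exterior data, obstacle $\zeta\psi$, and the smooth right-hand side $f=-(-\Delta)^s((1-\zeta)u)$. It satisfies the variational inequality, and it differs from $u$ by a smooth function.
\end{remark}

\begin{remark}\label{rough}
For obstacles which are only $C^{1,1}$, the exponent $1+s$ cannot be improved. Take a Cantor set of Hausdorff dimension $d$ and positive capacity for the kernel $|x|^{-d}$. It carries a probability measure $\nu$ with $|\cdot|^{-d}*\nu$ bounded. Then $u=\psi=\phi*\nu\in C^{1,1}_{\rm loc}$ is a local solution with $f=0$. By Frostman's theorem, $\nu$ has infinite energy for the kernel $|x|^{-d-\gamma}$ whenever $\gamma>0$. Hence $u\notin H^t_{\rm loc}$ for every $t>1+s$.
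\end{remark}

\end{document}
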